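# Rationality of extended characters of finite reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudas and Malle determined the fields of values of the extensions of unipotent characters by a graph automorphism. We do this for all irreducible characters of the groups of adjoint type. We also give a formula for field and graph-field automorphisms. For automorphisms of order divisible by 8 (by 4 in one exceptional case), the formula is proved only after adjoining $\sqrt{-1}$. These results come from a Jordan decomposition that is coherently equivariant for automorphisms and for $\mathrm{Gal}(\overline{\mathbb Q}_\ell/\mathbb Q_\ell)$. For every isogeny type, it reduces the Galois action on extended characters to the unipotent case.

## 1. Introduction

Let $G=\mathbf G^F$ be a finite reductive group over $\mathbb F_q$, where $q=p^f$. Put $\varepsilon=1$ if $G$ is untwisted and $\varepsilon=-1$ otherwise. If $\chi\in\mathrm{Irr}(G)$ is fixed by an automorphism $\sigma$, we ask for the fields of values of its extensions $\hat\chi$ to $G\rtimes\langle\sigma\rangle$.

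### 1.1. Known results

Call a unipotent character of a group of simple type *odd* in the following cases:

- the type is $A$ or ${}^2A$, and the 2-core of its partition has size $\equiv2,3\pmod4$;
- it is $\phi_{64,4}$ or $\phi_{64,13}$ in type $E_6$, or one of the two characters of ${}^2E_6$ in the Harish-Chandra series ${}^2A_5$.

**Theorem (Dudas–Malle [DuM]).** *Let $\mathbf G$ be simple and $\sigma\ne1$ a graph automorphism commuting with $F$. A $\sigma$-invariant unipotent character $\rho$ has an extension with field $\mathbb Q(\rho)$ if it is not odd. If it is odd, both extensions have field $\mathbb Q(\sqrt{\varepsilon q})$.*

In untwisted type $A_{n-1}$ their condition is that $\binom n2$ plus the sum of the contents is odd. This is equivalent to ours: removing a domino changes both terms by an odd number, and a 2-core has content sum 0.

Ruhstorfer, Schaeffer Fry, Späth and Taylor [RSST, §7.B] extended this to field automorphisms, still for unipotent characters. The results I know on extensions of other characters concern special families, such as semisimple characters [R21] and symplectic groups extended by field automorphisms [R26]. Srinivasan and Vinroot [SV] determine the Galois action on $\mathrm{Irr}(G)$ when $Z(\mathbf G)$ is connected. This gives $\mathbb Q(\chi)$ but not $\mathbb Q(\hat\chi)$.

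Lusztig and Yun [LY] realised Jordan decomposition as an equivalence of categories. Eteve [E] and Solleveld [S] made it canonical, the latter also for disconnected groups. To my knowledge these works do not determine fields of values of extensions.

### 1.2. Graph automorphisms

Our first theorem removes the hypothesis "unipotent".

**Theorem A.** *Let $\mathbf G$ be simple of adjoint type and $\sigma\ne1$ a graph automorphism commuting with $F$. Let $\chi$ be any $\sigma$-invariant irreducible character of $G$, with Jordan parameters $(s,\psi)$. Both extensions of $\chi$ have field $\mathbb Q(\chi)(\sqrt{\varepsilon q})$ in the following cases:*

1. *$G=\mathrm{PGL}_n(q)$ or $\mathrm{PGU}_n(q)$, and exactly one of the factors of $\psi$ belonging to the eigenvalues $1$ and $-1$ of $s\in\mathrm{SL}_n$ is odd. (For $p=2$ there is only one such factor.)*
2. *$\mathbf G$ has type $E_6$, and $C_{\mathbf G^*}(s)$ has a factor of type $A_5$ or $E_6$ on which $\psi$ is odd.*

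*In all other cases, including all of type $D_n$ and triality, $\chi$ has an extension with field $\mathbb Q(\chi)$.*

### 1.3. Notation

Let $\mathbf G$ be connected reductive over $\overline{\mathbb F}_p$ with connected centre. Fix a pinning, with Borel subgroup $\mathbf B=\mathbf T\mathbf U$, Weyl group $W$ and split Frobenius $F_p$. Let $\Gamma$ be a finite group of pinned automorphisms, $\gamma\in Z(\Gamma)$ and $F=\gamma F_p^f$. Put
$$\tilde E=\Gamma\times\langle F_p\rangle,\qquad E=\tilde E/\langle F\rangle .$$

Fix a prime $\ell\ne p$. Put $\Lambda=\overline{\mathbb Q}_\ell$, $\mathcal G=\mathrm{Gal}(\Lambda/\mathbb Q_\ell)$ and $\Omega=\mathrm{Hom}(G/[\mathbf G,\mathbf G]^F,\Lambda^\times)$. If $\tau\in\mathcal G$ raises $p$-th roots of unity to the power $k\in\mathbb F_p^\times$, let $t_\tau\in\mathbf T/Z(\mathbf G)$ be the element on which every simple root takes the value $k$. The group $\Omega\rtimes(\tilde E\times\mathcal G)$ acts on the ring $\Lambda G$ by
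$$\nu(bx)=b\,\nu(x)^{-1}x,\qquad a(bx)=b\,a(x),\qquad \tau(bx)=\tau(b)\,t_\tau xt_\tau^{-1},$$
where $b\in\Lambda$, $x\in G$, $\nu\in\Omega$ and $a\in\tilde E$.

The same group acts on the group $\mathrm{Ch}(\mathbf T)\cong X(\mathbf T)\otimes\mathbb Z_{(p)}/\mathbb Z$ of Kummer local systems on $\mathbf T$. Here $a$ acts by direct image and $\tau$ acts on coefficients. The character $\nu$ acts by tensoring with the multiplicative local system $\mathcal N_\nu$ on $\mathbf G/[\mathbf G,\mathbf G]$ that it defines through the Lang map.

A Lusztig series $\mathcal E(G,s)$ corresponds to an $F$-stable $W$-orbit $\mathfrak o\subset\mathrm{Ch}(\mathbf T)$. Let $\mathrm{Rep}_{\mathfrak o}(G)$ be the corresponding category of $\Lambda G$-modules. Let $\tilde\Pi$ be the stabiliser of $\mathfrak o$, and put $\Pi=\tilde\Pi/\langle F\rangle$.

Fix $\mathcal L\in\mathfrak o$. Let $\Phi_{\mathcal L}$ be the set of roots $\alpha$ for which $(\alpha^\vee)^*\mathcal L$ is trivial. As $Z(\mathbf G)$ is connected, the Weyl group $W_{\mathcal L}$ of $\Phi_{\mathcal L}$ is the full stabiliser of $\mathcal L$ in $W$. Let $\mathbf H$ be the pinned reductive group with torus $\mathbf T$ and positive roots $\Phi_{\mathcal L}^+$. It is dual to $C_{\mathbf G^*}(s)$.

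For $g=\nu a\tau\in\tilde\Pi$ there is a unique $z_g\in W$ such that $z_gg$ fixes $\mathcal L$ and $\Phi^+_{\mathcal L}$. We let $g$ act on $\mathbf H$ by the pinned extension of $z_ga|_{\mathbf T}$, and on coefficients by $\tau$. By uniqueness of $z_g$ this is an action, written $g\mapsto g_H$. Thus $\Pi$ acts on $\Lambda H$, where $H=\mathbf H^{F_H}$, and on the category $\mathrm{Rep}_1(H)$ of unipotent modules.

Put $z=z_F$. For $w\in W_{\mathcal L}$, let $R^G_w$ be the Deligne–Lusztig character attached to $(wz,\mathcal L)$, and $R^H_w$ the unipotent one attached to $w$. A *Jordan correspondent* of $\chi\in\mathcal E(G,s)$ is a unipotent character $\psi$ of $H$ such that
$$\langle\chi,R^G_w\rangle=(-1)^{l(z)}\langle\psi,R^H_w\rangle\qquad\text{for all }w\in W_{\mathcal L}.\tag{1}$$

### 1.4. Arbitrary field and graph automorphisms

Suppose $\sigma\in E$ has order $m$ and fixes $\mathfrak o$. Write $\mathbf H_{\rm ad}^{F_H}=\prod H_j$, where $H_j$ is of simple type over $\mathbb F_{Q_j}$ with twist of order $\delta_j$. Write $\psi=\boxtimes\psi_j$ and $Q_j^{\delta_j}=p^{n_j}$. Let $\omega_j$ be the Frobenius eigenvalue of $\psi_j$, which is defined up to powers of $p^{n_j}$ [L78, 3.9].

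If the $\sigma$-orbit of $H_j$ has length $r_j$, then $\sigma^{r_j}$ acts on $H_j$ as $\gamma_jF_p^{k_j}$. Here $\gamma_j$ is a graph automorphism, taken to be 1 if $\delta_j>1$. Put $e_j=1$ if $\gamma_j\ne1$ and $\psi_j$ is odd, and $e_j=0$ otherwise. Taking one $j$ from each $\sigma$-orbit, define
$$c=\prod_j Q_j^{\,e_jm/2}\;\omega_j^{-k_jm/n_j}.\tag{2}$$
The exponents are integers because $\sigma^m=1$.

**Theorem B.** *Let $\mathbf G$ be simple of adjoint type, and let $\sigma\in E$ have order $m$ and fix $\chi\in\mathcal E(G,s)$. Let $\psi$ be a Jordan correspondent of $\chi$, with $\psi=\chi$ if $s=1$. Then $c\in\mathbb Q(\psi)\subseteq\mathbb Q(\chi)$.*

*Put $K=\mathbb Q(\chi,\sqrt{-1})$ if $8\mid m$, or if $4\mid m$ and some $\psi_j$ is a cuspidal character of $E_7$. Otherwise put $K=\mathbb Q(\chi)$. After replacing $\psi$ by $\overline\psi$ if necessary, the extensions of $\chi$ to $G\rtimes\langle\sigma\rangle$ can be labelled $\hat\chi_y$ by the roots of $y^m=c$, equivariantly for $\mathrm{Gal}(\overline{\mathbb Q}/K)$. In particular $K(\hat\chi_y)=K(y)$.*

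Both theorems rest on the next one, which has no restriction on orders. A functor $J$ is called *$\Pi$-equivariant* if it comes with isomorphisms $Jg\cong gJ$ that are compatible with multiplication in $\Pi$.

**Theorem C.** *Let $Z(\mathbf G)$ be connected and $\ell\ne p$. There is a $\Lambda$-linear, $\Pi$-equivariant equivalence $J:\mathrm{Rep}_{\mathfrak o}(G)\to\mathrm{Rep}_1(H)$ that sends each irreducible character to a Jordan correspondent.*

**Corollary D.** *Let $[\mathbf G,\mathbf G]^F\le G_1\le G$, and let $D\le E$ normalise $G_1$. Put $\Sigma=\mathrm{Irr}(G/G_1)\rtimes D$. There is a bijection between*

- *the irreducible characters of $G_1\rtimes D$ lying over a constituent of $\chi|_{G_1}$ for some $\chi\in\mathcal E(G,s)$, and*
- *the irreducible characters of $H\rtimes(\Sigma\cap\Pi)$ lying over a unipotent character.*

*An element $\tau\in\mathcal G$, acting as in §1.3, preserves the first set if and only if $g\tau\in\Pi$ for some $g\in\Sigma$. The bijection then turns the action of $\tau$ into that of $g\tau$.*

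A semisimple group $\mathbf G_0$ with maximal torus $\mathbf T_0$ is the derived group of $(\mathbf G_0\times\mathbf T_0)/Z(\mathbf G_0)$. This group has connected centre, and field and graph automorphisms extend to it. So Corollary D covers every isogeny type. By Dirichlet's theorem, every automorphism of a cyclotomic field is induced by an element of $\mathcal G$ for some $\ell\ne p$.

We do not treat Suzuki and Ree groups, or the exceptional graph automorphisms of $B_2$, $G_2$ and $F_4$.

The proof of Theorem C follows the route of [LY] through Lusztig's categorical centres. Turning field automorphisms into algebraic ones by restriction of scalars is an idea of Digne [D]. The use of $t_\tau$ with Gelfand–Graev characters appears in [R21], and Whittaker normalisations appear in [LY].

## 2. Results used from sheaf theory

For $\mathcal L_1,\mathcal L_2\in\mathfrak o$, let ${}_{\mathcal L_1}\mathcal P_{\mathcal L_2}$ be the category of semisimple complexes on $\mathbf U\backslash\mathbf G/\mathbf U$ that are left $(\mathbf T,\mathcal L_1)$-equivariant and right $(\mathbf T,\mathcal L_2)$-equivariant [LY, §2]. Its simple perverse objects are the $\mathrm{IC}(w)$ with $w\mathcal L_2=\mathcal L_1$. The direct sum $\mathcal P$ of these categories is monoidal under convolution $\star$.

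Let $\mathcal P_H$ be the same category for $\mathbf H$ and the trivial local system. In both $\mathcal P_H$ and ${}_{\mathcal L}\mathcal P_{\mathcal L}$, the graded endomorphism ring of the unit is $\mathsf R=H^*_{\mathbf T}(\mathrm{pt})$. It acts on each object on the left and on the right. All functors and natural transformations between these categories are understood to respect shifts.

**(H1)** [LY, §§4–5]. Each ${}_{\mathcal L_1}\mathcal P_{\mathcal L_2}$ contains, up to isomorphism, one *minimal* sheaf $\mathrm{IC}(v)$, characterised by $v\Phi^+_{\mathcal L_2}=\Phi^+_{\mathcal L_1}$. It is the extension by zero of a shifted rank one local system on its Bruhat cell. It is invertible, and left or right convolution with it sends $\mathrm{IC}(w)$ to $\mathrm{IC}(vw)$ or $\mathrm{IC}(wv)$. Composable products and inverses of minimal sheaves are minimal.

**(H2)** [LY, Theorem 1.3 and §§7–9]. There is an $\mathsf R$-bilinear monoidal equivalence $\mathcal P_H\to{}_{\mathcal L}\mathcal P_{\mathcal L}$ sending $\mathrm{IC}(w)$ to $\mathrm{IC}(w)$. Both sides are equivalent to the category of Soergel bimodules for $W_{\mathcal L}$.

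**(H3)** (Soergel; see [LY, §§6–7]). Let $C\in\mathcal P_H$ be the constant sheaf. The spaces $\mathrm{Hom}(C,\mathbf 1)$ and $\mathrm{Hom}(C,C\star C)$ are lines, spanned by elements $\iota$ and $\Delta$ with $(\iota\star\iota)\Delta=\iota$. The functor $\mathbb H=\mathrm{Hom}^\bullet(C,-)$ to graded $\mathsf R$-bimodules is fully faithful. It is monoidal via $\varphi\otimes\varphi'\mapsto(\varphi\star\varphi')\Delta$.

The perverse objects of $\mathcal P$ form a semisimple monoidal category $\mathcal S$ under *truncated convolution*. For simple objects in a two-sided cell $\mathbf c$ with $a$-value $\mathbf a$, the product $\mathcal K\circ\mathcal K'$ is the part of ${}^pH^{\mathbf a}(\mathcal K\star\mathcal K')$ lying in $\mathbf c$. Products between different cells are zero. Associativity is induced by that of $\star$. Hence a monoidal equivalence preserving perverse objects induces a monoidal equivalence of truncated categories. Define $\mathcal S_H$ in the same way.

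For a monoidal category $\mathcal C$ with a monoidal autoequivalence $F$, let $\mathcal Z_F(\mathcal C)$ be its twisted centre. Its objects are objects $Z$ with isomorphisms $\mathcal K\otimes Z\to Z\otimes F\mathcal K$ that are natural and multiplicative in $\mathcal K$.

**(L1)** ([L17, §§6–7], and [L15] in the unipotent case; we use the formulation of [LY, §§11–12]). Truncated restriction is an equivalence
$$\underline\zeta:\mathrm{Rep}_{\mathfrak o}(G)\to\mathcal Z_F(\mathcal S).$$
Likewise $\mathrm{Rep}_1(H)\simeq\mathcal Z_{F_H}(\mathcal S_H)$.

**(L2)** For each $F_H$-stable $\phi\in\mathrm{Irr}(W_{\mathcal L})$ choose an extension $\tilde\phi$, and put $R^G_\phi=|W_{\mathcal L}|^{-1}\sum_w\tilde\phi(wF_H)R^G_w$. Let $\chi$ belong to the cell $\mathbf c\subseteq W_{\mathcal L}$. Then $\langle\chi,R^G_\phi\rangle=0$ unless $\phi$ belongs to $\mathbf c$. For $w\in\mathbf c$, the multiplicity of $\mathrm{IC}(wz)\in{}_{\mathcal L}\mathcal P_{F\mathcal L}$ in $\underline\zeta(\chi)$ is
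$$(-1)^{l(z)}\sum_{\phi\text{ in }\mathbf c}\kappa_{w,\phi}\langle\chi,R^G_\phi\rangle .$$
The $\kappa_{w,\phi}$ are the suitably signed leading coefficients of Hecke algebra characters. They depend only on the Coxeter group $W_{\mathcal L}$ with its automorphism $F_H$, and the functions $w\mapsto\kappa_{w,\phi}$ are linearly independent. The same formula holds for $H$, with $z=1$.

Statement (L2) combines two results of Lusztig. The adjunction between truncated induction and restriction [L17] identifies this multiplicity with that of $\chi$ in the intersection cohomology, in degree $l(wz)+\mathbf a$, of the closed Deligne–Lusztig variety attached to $(wz,\mathcal L)$. The latter is computed in [L84, Chapters 3, 5 and 6].

**Lemma 2.1.** *Suppose $f=1$, so that $E=\Gamma$ and $\tilde\Pi=\Pi\times\langle F\rangle$. Then both equivalences in (L1) are $\Pi$-equivariant.*

*Proof.* We recall the construction. By Lang's theorem, a $G$-module $V$ is the same as a local system $\mathcal V$ on $\mathbf G$ that is equivariant for $x\mapsto hxF(h)^{-1}$. Let $\zeta V$ be its direct image with compact supports under $\mathbf G\to\mathbf G/\mathbf U$.

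Base change and the equivariance of $\mathcal V$ identify the convolutions over $\mathbf U$ of $\mathcal K$ with $\zeta V$, and of $\zeta V$ with $F\mathcal K$. Both become the direct image with compact supports of $\mathcal K\boxtimes\mathcal V$ under multiplication $\mathbf G\times\mathbf G\to\mathbf G$. The object $\underline\zeta V$ and its central structure are obtained from $\zeta V$ and this identification. One takes a perverse cohomology sheaf, then a graded piece of its weight filtration, then the part in a given cell.

So the construction uses only inverse and direct images along maps defined by $(\mathbf G,\mathbf B,\mathbf T,F)$, their base change and trace maps, and canonical filtrations. Mixed structures are forgotten at the end. We may therefore omit half Tate twists, and fix once an isomorphism $\mathbb Q_\ell(1)\cong\mathbb Q_\ell$ of $\mathbb Q_\ell$-vector spaces.

An element $a\tau\in\Gamma\times\mathcal G$ acts through an algebraic automorphism $a\circ\mathrm{ad}(t_\tau)$ of $(\mathbf G,\mathbf B,\mathbf T,F)$ and a $\mathbb Q_\ell$-automorphism of $\Lambda$. These transport each of the listed operations and maps to itself. For the weight filtration this holds because purity refers to all complex absolute values. Transport along a product is the composite of the transports. This gives isomorphisms $\underline\zeta g\cong g\underline\zeta$ of functors to the twisted centre, compatible with products.

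An element $\nu\in\Omega$ acts on $\mathcal V$ and on $\mathcal P$ by tensoring with $\mathcal N_\nu$. This local system is multiplicative, $F$-stable and of finite order. Tensoring with it preserves perversity and weights. By the projection formula it commutes with convolution and with $\zeta$. Every identification between tensor products and pull-backs of the $\mathcal N_\nu$ used here is an isomorphism of rank one local systems on a connected variety that is the identity at the origin. Such an isomorphism is unique. These identifications therefore respect the central structure, products in $\Omega$, and the action of $\Gamma\times\mathcal G$.

Applying this to all orbits $\mathfrak o$ together and restricting to $\Pi$ proves the claim for $G$. On $(\mathbf H,F_H)$ the group $\Pi$ acts by algebraic automorphisms and automorphisms of $\Lambda$, so the transport argument applies there too. ∎

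## 3. Proof of Theorem C and Corollary D

**Step 1: reduction to $f=1$.** Put
$$\mathbf G'=\mathbf G^f,\quad \pi(x_1,\dots,x_f)=(x_2,\dots,x_f,\gamma x_1),\quad \Gamma'=\langle\Gamma,\pi\rangle,\quad F'=\pi F_p,$$
with $\Gamma$ acting diagonally. The first projection identifies $\mathbf G'^{F'}$ with $G$, compatibly with Deligne–Lusztig characters, $\Omega$ and the $t_\tau$. The diagonal action of $\tilde E$ induces an isomorphism $E\cong E'=\Gamma'$, under which $F_p\mapsto\pi^{-1}$.

Our series corresponds to $\mathcal L\boxtimes F_p^{-1}\mathcal L\boxtimes\dots\boxtimes F_p^{1-f}\mathcal L$, whose associated group is $\mathbf H^f$. Its Frobenius permutes the factors cyclically, with $f$-th power $F_H$ on the first factor. Each $g\in\tilde\Pi$ acts factor by factor, and acts by $g_H$ on the first. So the theorem for $(\mathbf G',F')$ implies it for $(\mathbf G,F)$. From now on $f=1$.

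**Step 2: rigidity.**

**Lemma 3.1.** *Let $\Theta$ be a $\Lambda$-linear monoidal autoequivalence of $\mathcal P_H$ that is the identity on $\mathsf R$ and satisfies $\Theta C\cong C$. There is a unique monoidal isomorphism $\mathrm{id}\cong\Theta$.*

*Proof.* Identify $\Theta\mathbf 1$ with $\mathbf 1$. By (H3) there is a unique isomorphism $j:C\to\Theta C$ with $\Theta(\iota)j=\iota$. The maps $\Theta(\Delta)j$ and $(j\star j)\Delta$ lie in a one-dimensional space, and both give $\iota$ after composition with $\Theta\iota\star\Theta\iota$. So they are equal.

Hence $\varphi\mapsto\Theta(\varphi)j$ is a monoidal isomorphism $\mathbb H\to\mathbb H\Theta$ of functors to $\mathsf R$-bimodules. By full faithfulness it comes from a monoidal isomorphism $\mathrm{id}\to\Theta$.

For uniqueness, let $\eta$ be a monoidal automorphism of the identity. Then $\eta_{\mathbf 1}=1$, and naturality for $\iota$ gives $\eta_C=1$. Naturality for all maps $C\to\mathcal K[i]$ gives $\mathbb H(\eta_{\mathcal K})=1$. So $\eta=1$. ∎

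**Step 3: an equivariant factorisation of $\mathcal P$.** Let $\mathcal M\subseteq\mathcal P$ be the full subcategory of direct sums of minimal sheaves, without shifts. It is monoidal and $\tilde\Pi$-stable. Let $\mathcal P^\flat$ be the monoidal category of objects $\mathcal K\in\mathcal P$ equipped with isomorphisms $\xi\star\mathcal K\to\mathcal K\star\xi$, natural and multiplicative in $\xi\in\mathcal M$. There are monoidal functors
$$\mathrm{pr}:\mathcal P^\flat\to{}_{\mathcal L}\mathcal P_{\mathcal L},\qquad \mu:\mathcal P^\flat\boxtimes\mathcal M\to\mathcal P,\quad \mathcal K\boxtimes\xi\mapsto\mathcal K\star\xi .$$
The definition of $\mu$ involves no choices, so $\mu$ is $\tilde\Pi$-equivariant for the diagonal action on its source.

Both functors are equivalences. To check this, write $\mathfrak o=\{\mathcal L_i\}$ and choose minimal sheaves $\xi_i\in{}_{\mathcal L_i}\mathcal P_{\mathcal L}$ with inverses. By (H1),
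$$(\mathcal K_{ij})\mapsto\bigoplus\xi_i\star\mathcal K_{ij}\star\xi_j^{-1}$$
identifies $\mathcal P$ with the monoidal category of matrices over ${}_{\mathcal L}\mathcal P_{\mathcal L}$. It identifies $\mathcal M$ with matrices of vector spaces. A matrix commuting with the diagonal matrix units is diagonal. Commutation with the other matrix units is a transitive system of isomorphisms between its diagonal entries. So $\mathcal P^\flat$ is the category of scalar matrices, and both claims follow.

Let $\Psi:\mathcal P_H\to\mathcal P^\flat$ be the equivalence given by (H2) and $\mathrm{pr}$. On a minimal sheaf $\mathrm{IC}(v)$, the right action of $r\in\mathsf R$ equals the left action of $v(r)$, because the sheaf is extended by zero from the cell of $v$. Thus an endomorphism of the unit of $\mathcal P^\flat$ with component $r$ at $g\mathcal L$ has component $z_g(r)$ at $\mathcal L$. It follows that $g\in\tilde\Pi$ acts on $\mathsf R=\mathrm{End}^\bullet_{\mathcal P^\flat}(\mathbf 1)$ as $z_gg$, that is, as $g_H$. By (H1) it sends $\Psi\mathrm{IC}(w)$ to $\Psi\mathrm{IC}(g_H(w))$.

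So Lemma 3.1 applies to the linear functor $\Psi^{-1}g\Psi g_H^{-1}$, and gives a unique monoidal isomorphism $\Psi g_H\cong g\Psi$. By uniqueness these isomorphisms are compatible with products in $\tilde\Pi$. Hence $\mathcal P\simeq\mathcal P_H\boxtimes\mathcal M$ equivariantly. This equivalence preserves perverse objects, so truncation gives a $\tilde\Pi$-equivariant monoidal equivalence
$$\mathcal S\simeq\mathcal S_H\boxtimes\mathcal M.\tag{3}$$

**Step 4: twisted centres.** Up to a permutation of $\mathfrak o$, a linear monoidal autoequivalence of $\mathcal M$ is given by a 2-cocycle on the groupoid $\mathfrak o\times\mathfrak o$. This groupoid is equivalent to a point, so the cocycle is a coboundary. Hence $F$ acts on $\mathcal M$ as conjugation by a permutation matrix $Z_0$. This makes $Z_0$ an object of $\mathcal Z_F(\mathcal M)$. Its component in ${}_{\mathcal L}\mathcal P_{F\mathcal L}$ is $\mathrm{IC}(z)$.

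The functor $Z\mapsto Z\boxtimes Z_0$ is an equivalence $\mathcal Z_{F_H}(\mathcal S_H)\to\mathcal Z_F(\mathcal S_H\boxtimes\mathcal M)$. Indeed, multiplying by $\mathbf 1\boxtimes Z_0^{-1}$ reduces us to the case where $F$ is trivial on $\mathcal M$. As in Step 3, the central structure with respect to $\mathcal M$ then makes an object a scalar matrix. Its central structure with respect to $\mathcal S_H$ is compatible with that for $\mathcal M$, so it consists of morphisms of scalar matrices.

The same argument, with vector spaces in place of $\mathcal S_H$, shows that $\mathcal Z_F(\mathcal M)$ is semisimple with the single simple object $Z_0$. Thus the external product, which is equivariant, is an equivalence from $\mathcal Z_{F_H}(\mathcal S_H)\boxtimes\mathcal Z_F(\mathcal M)$ to $\mathcal Z_F(\mathcal S_H\boxtimes\mathcal M)$. By (3) and Lemma 2.1 we obtain a $\Pi$-equivariant equivalence
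$$\Xi:\mathrm{Rep}_1(H)\boxtimes\mathcal Z_F(\mathcal M)\to\mathrm{Rep}_{\mathfrak o}(G).$$

If $\chi=\Xi(\psi\boxtimes Z_0)$, then $\chi$ and $\psi$ belong to the same cell, and $\mathrm{IC}(wz)$ occurs in $\underline\zeta\chi$ as often as $\mathrm{IC}(w)$ occurs in $\underline\zeta\psi$. By the linear independence in (L2), $\langle\chi,R^G_\phi\rangle=(-1)^{l(z)}\langle\psi,R^H_\phi\rangle$ for all $\phi$. This is equivalent to (1).

**Step 5: $Z_0$ is an equivariant object.** We must find isomorphisms $gZ_0\cong Z_0$ compatible with products in $\Pi$.

Fix a nontrivial character $\vartheta_0$ of $\mathbb F_p$. For $u\in\mathbf U^F$ put $\vartheta(u)=\vartheta_0(\sum_\alpha u_\alpha)$, where the $u_\alpha$ are the simple root coordinates of $u$. This character is nondegenerate. Its idempotent $e_\vartheta$ is fixed by $\Gamma$ and $\Omega$. It is also fixed by $\mathcal G$, because $\vartheta(t_\tau ut_\tau^{-1})=\tau(\vartheta(u))$.

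Let $e_{\mathfrak o}$ be the central idempotent of the series. The left ideal $\Lambda Ge_{\mathfrak o}e_\vartheta$ is $\Pi$-stable, so it is an equivariant object. By [DL, 10.7] it is irreducible, with character
$$\chi_{\rm reg}=|W_{\mathcal L}|^{-1}\sum_w(-1)^{l(wz)}R^G_w .$$
The Steinberg module $\mathrm{St}$ of $H$ is also equivariant, being the Steinberg component of the left ideal generated by the sum of the elements of the standard Borel subgroup. Since $\langle\mathrm{St},R^H_w\rangle=(-1)^{l(w)}$, formula (1) shows that $\Xi(\mathrm{St}\boxtimes Z_0)$ affords $\chi_{\rm reg}$.

Thus $\Xi(\mathrm{St}\boxtimes-)$ is a fully faithful equivariant functor that sends $Z_0$ to an equivariant object. So $Z_0$ is equivariant, and $\Xi(-\boxtimes Z_0)$ is an equivariant equivalence. Its inverse is the required $J$. ∎

**Proof of Corollary D.** In the skew group ring $\mathcal R=\Lambda G*\Sigma$ put $e=|G:G_1|^{-1}\sum_{\nu\in\mathrm{Irr}(G/G_1)}\nu$. Its conjugates $xex^{-1}$, for $x\in G/G_1$, are orthogonal idempotents with sum 1. Moreover $e\mathcal Re\cong\Lambda[G_1\rtimes D]$, and $\mathcal G$ fixes $e$. So $M\mapsto eM$ is a $\mathcal G$-equivariant Morita equivalence, and $M|_G=\mathrm{Ind}_{G_1}^G(eM)$.

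The first set in the corollary therefore corresponds to the simple $\Sigma$-equivariant $G$-modules supported on the $\Sigma$-orbit of $\mathfrak o$. This gives the criterion for $\tau$ to preserve that set. Taking the $\mathfrak o$-component identifies these modules with the simple $(\Sigma\cap\Pi)$-equivariant objects of $\mathrm{Rep}_{\mathfrak o}(G)$. Now apply Theorem C, and note that $g\in\Sigma$ acts on $\mathcal R$ by an inner automorphism. ∎

## 4. The invariant $c$ for unipotent characters

Let $X$ be a finite group with an automorphism $\sigma$ such that $\sigma^m=1$. Let $\chi\in\mathrm{Irr}(X)$ be $\sigma$-invariant, and let $K\supseteq\mathbb Q(\chi)$ be a field. By Skolem–Noether, $\sigma$ acts on the central simple algebra $KXe_\chi$ as $x\mapsto uxu^{-1}$, for a unit $u$ that is unique up to $K^\times$. We say that $u$ *implements* $\sigma$, and put
$$c(\chi,\sigma)=u^m\in K^\times/K^{\times m}.$$
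The extensions of $\chi$ to $X\rtimes\mathbb Z/m$ are
$$\hat\chi_y(x\sigma^i)=y^{-i}\chi(xu^i),\qquad y^m=u^m.\tag{4}$$
All $\chi(xu^i)$ lie in $K$, and $\chi(xu)\ne0$ for some $x$. So this labelling is Galois equivariant over $K$, and $K(\hat\chi_y)=K(y)$.

We use three standard facts on unipotent characters of groups of simple type. "Classical" includes ${}^3D_4$.

**(U1)** In classical types they are rational [GM, Corollary 4.5.6]. They are all fixed by $F_p$, and in types $E_6$ and ${}^2E_6$ also by the graph automorphism [M, Theorem 2.5].

**(U2)** They extend to their stabilisers in the semidirect product with the group of field and graph automorphisms [M, Theorem 2.4]. (In the small non-simple cases that group is cyclic.) By tensor induction the same holds for direct products, with permutations of isomorphic factors allowed. In particular, commuting automorphisms of this kind that fix a unipotent character are implemented by commuting units.

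**(U3)** In classical types they are determined by their multiplicities in the Deligne–Lusztig characters, and the norm of the uniform projection depends only on the family. In types $E_6$, ${}^2E_6$ and $E_7$ the multiplicities determine them up to complex conjugation and the interchange of $\phi_{512,11}$ and $\phi_{512,12}$. See [L84, Chapter 4] and [DiM, §6].

The following lemma is close to [RSST, §7.B]. We give a proof based on the point count behind [L78, 3.9].

**Lemma 4.1.** *Let $\rho$ be a unipotent character of a group $N=\mathbf N^{F_N}$ of simple type, with twist of order $\delta$ and $F_N^\delta=F_p^n$. Then $F_p$ is implemented by some $u\in\mathbb Q(\rho)Ne_\rho$ with $u^n=\omega_\rho^{-1}$.*

*Proof.* For simple reflections $s_1,\dots,s_r$, let $Y$ be the smooth projective variety of sequences $(B_0,\dots,B_r)$ of Borel subgroups with $B_r=F_NB_0$ and with $B_{i-1},B_i$ in relative position 1 or $s_i$. Every Deligne–Lusztig variety has a normal crossings compactification whose closed strata have this form [DL, §9]. So we may choose $Y$ such that $F_p^n$ has an eigenvalue in $\omega_\rho p^{n\mathbb Z}$ on the $\rho$-isotypic part $H^*(Y)_\rho$.

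By the trace formula and Lang's theorem, the alternating trace of $F_p^k$ on $H^*(Y\times Y)^N$ is $|\mathbf N(\mathbb F_{p^k})|^{-1}$ times the number of $\mathbb F_{p^k}$-rational triples $(x,B_\bullet,B'_\bullet)$ such that $x\in\mathbf N$, both sequences have the prescribed relative positions, and
$$B_r={}^x(F_NB_0),\qquad B'_r={}^x(F_NB_0').$$
Sort the triples by the relative position $v$ of $B_0$ and $B_0'$. The trace becomes the sum over $v$ of the coefficient of $T_v$ in
$$(1+T_{s_1})\cdots(1+T_{s_r})\,T_{F_N(v)}\,(1+T_{s_r})\cdots(1+T_{s_1}),$$
computed in the Hecke algebra with parameter $p^k$. This is a fixed polynomial in $p^k$. By purity, $H^i(Y\times Y)^N$ vanishes for odd $i$, and for even $i$ the only eigenvalue of $F_p$ on it is $p^{i/2}$.

Let $V$ afford $\rho$, and let $u\in\mathbb Q(\rho)Ne_\rho$ implement $F_p$. As $x\in N$ acts on cohomology by $(x^{-1})^*$, we can write $H^i(Y)_\rho=V\otimes M_i$ with $F_p^*=u^{-1}\otimes A_i$. By Poincaré duality, some $H^j(Y)$ has a nonzero isotypic part $V^*\otimes M'$, on which $F_p^*={}^tu\otimes A'$.

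Then $M_i\otimes M'$ embeds in $H^{i+j}(Y\times Y)^N$, with $F_p$ acting as $A_i\otimes A'$. So all $i$ with $M_i\neq0$ have the same parity, and the eigenvalues of all $A_i$ lie in a single coset $bp^{\mathbb Z}$. Therefore
$$\sum_i(-1)^i\,\mathrm{Tr}\bigl(F_p^*u\mid H^i(Y)\bigr)$$
is a nonzero rational multiple of $b$. It is also a $\mathbb Q(\rho)$-linear combination of numbers of fixed points. Hence $b\in\mathbb Q(\rho)$.

Replacing $u$ by $u/b$ gives $u^{-n}\in\omega_\rho p^{n\mathbb Z}$. Rescaling by a power of $p$ finishes the proof. ∎

**Proposition 4.2.** *In the notation of §1.4, let $\psi$ be a $\sigma$-invariant unipotent character of $H$. Then $c(\psi,\sigma)$, taken over $\mathbb Q(\psi)$, is given by (2).*

*Proof.* The map $H\to\mathbf H_{\rm ad}^{F_H}$ identifies the unipotent parts of the two group algebras. The invariant is multiplicative over $\sigma$-stable direct factors. So we may consider a single orbit $H_j^r$, with
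$$\sigma(x_1,\dots,x_r)=(\sigma^r(x_r),x_1,\dots,x_{r-1}).$$

The cyclic permutation $P$ of the tensor factors of the module lies in the image of $\mathbb Q[H_j^r]$, since a transposition is given by $\psi_j(1)|H_j|^{-1}\sum_xx\otimes x^{-1}$. If $u_j$ implements $\sigma^r$ on $H_j$, then $u=(u_j\otimes1\otimes\dots\otimes1)P$ implements $\sigma$, and $u^r=u_j^{\otimes r}$. So $u^m$ is the $r$-th power of the scalar $u_j^{m/r}$.

By the Dudas–Malle theorem and (4), $\gamma_j$ is implemented over $\mathbb Q(\psi_j)$ by a unit $u'$ with $u'^{\,o(\gamma_j)}=Q_j^{e_j}$. Here $o(\gamma_j)=2$ whenever $e_j=1$. By Lemma 4.1, $F_p$ is implemented by $u''$ with $u''^{\,n_j}=\omega_j^{-1}$. These units commute by (U2). Taking $u_j=u'u''^{\,k_j}$ gives (2). ∎

## 5. Proof of Theorem B

We need a variant of the Grunwald–Wang argument.

**Lemma 5.1.** *Let $K$ be a number field, $x\in K^\times$, and $\theta\in K$ a root of unity of order $r\le3$. Assume $\sqrt{-1}\in K$ if $8\mid mr$. If at almost every place one of $x$ and $\theta x$ is a local $m$-th power, then one of them is an $m$-th power in $K$.*

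*Proof.* The element $\theta$ is an $m'$-th power for every $m'$ prime to $r$. So we may treat the prime divisors of $m$ separately, and assume that $mr$ is a prime power. Then $K'=K(\mu_{mr})$ is cyclic over $K$.

In $K'$ the element $\theta$ is an $m$-th power, so $x$ is a local $m$-th power at almost all places of $K'$. By Chebotarev's theorem the Galois extension $K'(x^{1/m})/K'$ is trivial. Thus $T^m-x$ and $T^m-\theta x$ split over $K'$.

Choose a place $\lambda$ that is inert in $K'$ and at which the hypothesis holds. One of the two polynomials has a root in $K_\lambda\cap K'=K$. ∎

If $s=1$, Theorem B follows from Proposition 4.2 and (4). Let $s\ne1$. Then $\mathbf H$ has at most one simple factor of exceptional type, and that type is $E_6$ or $E_7$.

Regard characters as $\overline{\mathbb Q}$-valued. The group $H$ and the action of $\sigma$ on it do not depend on $\ell$. For each $\ell\ne p$ and each embedding $\lambda:\overline{\mathbb Q}\to\overline{\mathbb Q}_\ell$, Theorem C gives a $\sigma$-invariant Jordan correspondent $\psi_\lambda$ of $\chi$. Let $K\supseteq\mathbb Q(\chi)$ be any number field, and let $K_\lambda$ be its completion.

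**Claim.** *We have $\mathbb Q(\psi_\lambda)\subseteq K_\lambda$, and $c(\chi,\sigma)=c(\psi_\lambda,\sigma)$ in $K_\lambda^\times/K_\lambda^{\times m}$.*

Let $\tau\in\mathrm{Gal}(\Lambda/K_\lambda)$. As $\mathbf G$ is adjoint, $t_\tau\in G$, so $\tau$ fixes $\chi$. Hence $\tau\in\Pi$, and $\tau_H$ fixes $\psi_\lambda$.

Now $\tau_H$ is the action on coefficients composed with a pinned automorphism $\beta$ of $\mathbf H$ that commutes with $\sigma_H$. By (U1), $\beta$ fixes the exceptional factor of $\psi_\lambda$, and the other factors are rational. So $\psi_\lambda$ is fixed by $\beta$ and by the action on coefficients separately. This proves the first assertion.

Let $u\in K_\lambda He_{\psi_\lambda}$ implement $\sigma_H$. By (U2) we have $\beta(u)=u$, and so $\tau_H(u)=u$.

For a simple module $V$, let $\hat\Pi_V$ be the group of pairs $(g,\varphi)$, where $g\in\Pi$ and $\varphi$ is an additive bijection of $V$ with $\varphi(xv)=g(x)\varphi(v)$ for all $x$ in the group algebra. Take $V$ affording $\chi$. The equivariant equivalence $J$ induces an isomorphism $\hat\Pi_V\cong\hat\Pi_{JV}$ that commutes with the projections to $\Pi$ and is the identity on scalars.

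The element $(\sigma,u)\in\hat\Pi_{JV}$ commutes with every lift of every $\tau\in\mathrm{Gal}(\Lambda/K_\lambda)$. So does its image $(\sigma,u')\in\hat\Pi_V$. This means that $u'\in\mathrm{End}(V)=\Lambda Ge_\chi$ implements $\sigma$, satisfies $u'^m=u^m$, and is fixed by each such $\tau$ acting as in §1.3.

Since $\sigma$ fixes $t_\tau$, the unit $u'$ commutes with $t_\tau$. Therefore the coefficients of $u'$ lie in $K_\lambda$. This proves the Claim.

Next we compare $\psi_\lambda$ with $\psi$. By (1) they have the same uniform projection, so their projections are proportional factor by factor. On a classical factor the two characters then lie in the same family, so by (U3) the ratio has absolute value 1. It is the ratio of their degrees, so it equals 1. Hence the ratio is also 1 on the exceptional factor.

By (U3), $\psi_\lambda$ is $\psi$ or $\overline\psi$, up to interchanging $\phi_{512,11}$ and $\phi_{512,12}$. These two characters have the same field $\mathbb Q(\sqrt q)$ and the same Frobenius eigenvalue 1. So $\mathbb Q(\psi_\lambda)=\mathbb Q(\psi)$. The Claim, for $K=\mathbb Q(\chi)$ and all $\lambda$, now gives $\mathbb Q(\psi)\subseteq\mathbb Q(\chi)$ by Chebotarev's theorem.

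The non-real Frobenius eigenvalues in types $E_6$, ${}^2E_6$ and $E_7$ are the primitive cube roots of unity, and $\pm\sqrt{-q}$ for the two cuspidal characters of $E_7$ (see [GM, Chapter 4]). By Proposition 4.2, $c(\psi,\sigma)/c(\overline\psi,\sigma)$ is therefore represented by a root of unity $\theta\in\mathbb Q(\psi)$ of order at most 3. Order 2 occurs only in the cuspidal $E_7$ case.

Take $K$ as in Theorem B, and let $x$ represent $c(\chi,\sigma)/c(\psi,\sigma)$. By the Claim, $x$ or $\theta x$ is an $m$-th power at each finite place not dividing $p$. By Lemma 5.1, $c(\chi,\sigma)$ equals $c(\psi,\sigma)$ or $c(\overline\psi,\sigma)$ over $K$. Proposition 4.2 and (4) finish the proof. ∎

## 6. Proof of Theorem A

Here $m\in\{2,3\}$, so Theorem B applies with $K=\mathbb Q(\chi)$. The cases in Theorem A are unchanged by $\psi\mapsto\overline\psi$. It remains to evaluate $c(\psi,\sigma)$.

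Since $X=X(\mathbf T)$ is the root lattice, $\mathfrak o\subset X_{\mathbb R}/X$ has a unique representative in the closed fundamental alcove. Take $\mathcal L$ to be this representative. As $\sigma$ preserves the alcove, it fixes this point, and $z_\sigma=1$. The walls through the point give a $\sigma$-stable base of $\Phi_{\mathcal L}$. So the Dynkin diagram of $\mathbf H$, with its $\sigma$-action, is a proper $\sigma$-stable subdiagram of the extended diagram of $\mathbf G$.

Consider the contribution of each $\sigma$-orbit of factors $H_j$.

- An orbit of length $m$ contributes 1. So does a factor on which $\sigma$ acts trivially.
- Suppose $\sigma$ fixes $H_j$ but moves the $d$ simple components of $\mathbf H$ underlying it. The extended diagrams show that these components have type $A$, and type $A_1$ if $m=3$. If $m=2$, then $d$ is even and $\sigma_HF_H^{d/2}$ stabilises each component. Its square is $F_H^d$, so $H_j$ is untwisted and $Q_j=q^d$ is a square. For both values of $m$ we have $\omega_j=1$, and the contribution is trivial.
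- Otherwise $\sigma$ induces a nontrivial graph automorphism on each component. By the Dudas–Malle theorem the contribution is trivial unless $\psi_j$ is odd. In that case it is $Q_j$ if $H_j$ is untwisted and $-Q_j$ if $H_j$ is twisted.

We list the components of the last kind.

*Type $D_n$.* There is at most one. It has type $D_k$ with $k\ge4$, or $A_3$. None of these has an odd character, since partitions of 4 have empty 2-core. So $c(\psi,\sigma)=1$.

*Type $A_{n-1}$.* The components correspond to the eigenvalues of $s$, and $\sigma$ inverts eigenvalues. It acts on the components for $1$ and $-1$ by their opposition involutions. These components are $F_H$-stable, and are twisted exactly when $G$ is. So each odd factor among them contributes $\varepsilon q$, which gives case 1.

*Type $E_6$.* There is at most one, of type $A_3$, $D_4$, $D_5$, $A_5$ or $E_6$. Only the last two have odd characters. Conversely, a component of type $A_5$ or $E_6$ is unique, hence stable under $F_H$ and $\sigma$. The action of $\sigma$ on it is nontrivial, since $\sigma$ fixes only three nodes of the extended diagram.

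The finite order part of $F_H$ lies in $\varepsilon W$, and the normaliser of an $A_5$ subsystem in $W(E_6)$ is $W(A_5)\times W(A_1)$. So the component is twisted exactly when $G$ is. An odd factor on it contributes $\varepsilon q$, which gives case 2. ∎

Finally, the link with Frobenius–Schur indicators, which [DuM] observed for cuspidal unipotent characters, extends to all characters of projective unitary groups.

**Corollary E.** *For $n\ge3$, a real-valued irreducible character $\chi$ of $G=\mathrm{PGU}_n(q)$ has Frobenius–Schur indicator $-1$ exactly when it satisfies condition 1 of Theorem A.*

*Proof.* The coset $G\sigma$ contains the inverse transpose automorphism. By [TV, §5], every irreducible character has twisted indicator $|G|^{-1}\sum_{x\in G\sigma}\chi(x^2)=1$. Hence $\chi^\sigma=\overline\chi=\chi$, and $2\,\mathrm{ind}(\hat\chi)=\mathrm{ind}(\chi)+1$. So $\mathrm{ind}(\chi)=-1$ exactly when $\hat\chi$ is not real. Apply Theorem A. ∎
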